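# Sharp $W^{1,p}$ solvability for elliptic equations with critical drifts in weak Lebesgue and Morrey spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Phan and Tsai proved $W^{1,p}$ solvability of the Dirichlet problem for $-\Delta u+\operatorname{div}(ub)+cu=f$ when $b=b_1+b_2\in L^{n,\infty}$, $\operatorname{div}b_1\ge0$, and $b_2$ is sufficiently small at small scales. For $p<2$ they need further conditions on both divergences. We remove these conditions and replace the smallness assumption by the optimal bound $|B_1|^{1/n}(n/p-1)$, which is independent of $b_1$, $c$ and the domain. For subcritical $c$ we also reach and cross the endpoint $p=n/(n-1)$. These results follow from a sharp theorem for operators with VMO leading coefficients and arbitrarily large drifts in critical Morrey spaces.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded $C^1$ domain, and let
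$$Lu=-\operatorname{div}(A\nabla u-ub)+cu,\qquad L^*v=-\operatorname{div}(A^T\nabla v)-b\cdot\nabla v+cv .$$
We call $L$ *$p$-invertible* if $L:W_0^{1,p}(\Omega)\to W^{-1,p}(\Omega)$ is a bounded isomorphism. Equivalently, $L^*:W_0^{1,p'}(\Omega)\to W^{-1,p'}(\Omega)$ is one. We write $p'=p/(p-1)$, $p^*=np/(n-p)$, $\omega_n=|B_1|$, and
$$\|f\|_{L^{s,\infty}}=\sup_{\lambda>0}\lambda|\{|f|>\lambda\}|^{1/s},\qquad \|f\|_{n,\infty,(\rho)}=\sup_{x\in\Omega}\|f\|_{L^{n,\infty}(\Omega\cap B_\rho(x))}.$$

### Known results

Let $A=I$, $b=b_1+b_2$ with $b_i\in L^{n,\infty}$ and $\operatorname{div}b_1\ge0$, and $0\le c\in L^{n/2,\infty}$. Extending [KT], Kim, Phan and Tsai [KPT, Theorem 2.1] proved $p$-invertibility for $n'<p<n$ under two restrictions.

1. $\|b_2\|_{n,\infty,(\rho)}\le\varepsilon$ for some $\rho$. Here $\varepsilon$ is an unspecified constant depending on $n,p,\Omega$ and the sizes of $b_1$ and $c$.
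2. If $p<2$, then $\operatorname{div}b_1\in L^{n/2,\infty}$. Moreover, after subtracting an $L^n$ field, $b_2$ must have divergence small in $L^{n/2,\infty}$ at scale $\rho$.

Even for $b_2=0$, Kwon [Kw] noted that existence for general $f\in W^{-1,p}$, $p<2$, seemed open without an integrability condition on $\operatorname{div}b$. Without that condition, [Kw] and Chernobai–Shilkin [CS] obtain gradient estimates for $L^*$ with an unspecified exponent slightly above $2$. They allow Lipschitz domains, and [CS] allows a weak Morrey class of exponent $2$, which we do not treat.

For $|b|\le\kappa/|x|$ and $f\in L^m$, Boccardo [Bo] found the threshold $\kappa<n/m-2$. He obtained $u\in W_0^{1,m^*}$ when $m^*<2$, and $u\in W_0^{1,2}\cap L^{m^{**}}$ otherwise. Buccheri [Bu] proved Lorentz-space results of this kind for weak-$L^n$ drifts. These results concern data that are functions, and they restrict the size of the whole singular part of the drift. Radial counterexamples appear in [Mo].

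Krylov [Kr] treats Morrey drifts under a smallness condition. For form-bounded drifts, Hölder continuity is proved in [Ki, KV, MP], and Green's function estimates in [MP].

### New results

**Theorem A.** Let $A=I$ and $0\le c\in L^{n/2,\infty}(\Omega)$. Let $b=b_1+b_2+b_3$, where $b_1,b_2\in L^{n,\infty}(\Omega)$, $b_3\in L^n(\Omega)$, $\operatorname{div}b_1\ge0$ in distributions, and
$$\|b_2\|_{n,\infty,(\rho)}\le\kappa\,\omega_n^{1/n}\quad\text{for some }\rho>0 .$$

**(a)** If $n'<p<n$ and $\kappa<n/p-1$, then $L$ is $p$-invertible. The norm of the inverse is bounded in terms of $n,p,\Omega,\kappa,\rho,\|b\|_{L^{n,\infty}},\|c\|_{L^{n/2,\infty}}$ and $b_3$.

**(b)** Let $\Omega$ be $C^{1,1}$, $1<q<n/2$, and $X_q=W^{2,q}\cap W_0^{1,q}$. If $\kappa<n/q'$, then $L^*:X_q\to L^q$ is an isomorphism. If $\kappa<n/q-2$ and $\operatorname{div}b\in L^{n/2,\infty}$, then so is $L:X_q\to L^q$.

**(c)** Let $\kappa<n-2$ and $c\in L^\mu$ for some $\mu>n/2$. There is $\delta>0$ such that $L$ is $p$-invertible for $n'-\delta<p\le n'$. If $\Omega$ is $C^{1,1}$, then $L^*:X_q\to L^q$ is an isomorphism for $n/2\le q<n/2+\delta$.

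**(d)** None of the strict inequalities for $\kappa$ can be replaced by equality. For every $p\in(1,\infty)\setminus[n',n)$, $p$-invertibility can fail even when $b_2=b_3=0$ and $c=0$.

Thus, for $c=0$, the pairs $(p,\kappa)$ for which every admissible drift gives a $p$-invertible operator are exactly
$$n'\le p<n,\qquad \kappa<\frac np-1 .$$

Part (a) is the sharp form of [KPT, Theorem 2.1]. It also answers Kwon's question for the Laplacian on $C^1$ domains. Parts (b) and (c) similarly improve [KPT, Theorems 2.2–2.4 and 2.5(ii)]. In particular, (c) gives invertibility at and below $n'$, where [KPT] obtain solvability only between the intersections $\bigcap_{p<n'}W_0^{1,p}$ and $\bigcap_{p<n'}W^{-1,p}$.

We deduce Theorem A from a more general result. From now on, $A$ is a bounded real matrix in $\mathrm{VMO}(\mathbb R^n)$, not necessarily symmetric, with $A\xi\cdot\xi\ge|\xi|^2$. Other functions on $\Omega$ are extended by zero. Fix $2<s\le n$ and $\Lambda,\theta,K\ge0$, and assume:

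**(H1)** $c\ge0$, and $V=|b|+\sqrt c$ satisfies $\|V\|_{L^{s,\infty}(B)}\le\Lambda R^{n/s-1}$ for every ball $B$ of radius $R$.

**(H2)** For every $\phi\in C_c^\infty(\Omega)$,
$$\int\phi\, b\cdot\nabla\phi\le\theta\int|\nabla\phi|^2+K\int\phi^2 .$$

The constants $\Lambda$ and $K$ may be arbitrarily large. For $s=n$, (H1) says that $b\in L^{n,\infty}$ and $c\in L^{n/2,\infty}$. For $s<n$, it allows inverse-distance singularities along sets of codimension $s$. Condition (H2) is a one-sided form bound on the distribution $\operatorname{div}b$.

Define the continuous, strictly decreasing function
$$\theta_*(p)=\begin{cases}\dfrac{2(n-p)}{p(n-2)},& s'\le p\le2,\\[2mm] \dfrac{2(s-p)}{p(s-2)},&2\le p<s.\end{cases}$$
Note that $\theta_*\le2$.

**Theorem B.** Assume (H1) and (H2).

**(a)** If $s'<p<s$ and $\theta<\theta_*(p)$, then $L$ is $p$-invertible. The norm of the inverse is bounded in terms of $n,p,s,\Omega,A,\Lambda,\theta,K$.

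**(b)** If $\theta<\theta_*(s')$ and $c\in L^\mu$ for some $\mu>n/2$, then there is $\delta>0$ such that $L$ is $p$-invertible for $s'-\delta<p\le s'$.

**(c)** The threshold is sharp for every $\Omega$, every real $s\in(2,n]$ and every $p\in[s',s)$. That is, there is a drift satisfying (H1) and (H2) with $\theta=\theta_*(p)$ and $K=0$ for which $-\Delta+\operatorname{div}(\,\cdot\,b)$ is not $p$-invertible.

### Method

The proof does not treat $b_2$ as a perturbation. We estimate $V$ times an averaged Green's function on annuli, with the optimal exponent. This bounds solutions of the dual problem pointwise by a Riesz potential.

A level-set argument then converts the pointwise bound into a gradient bound. On each ball, either the drift is small and the estimate for the principal part applies, or the drift is large and the Fefferman–Phong inequality controls the oscillation.

Several ingredients are borrowed. Power test functions are used as in [Bo], and the logarithmic test function as in [D, KPT]. The use of high powers to obtain Hölder continuity without coercivity follows [Ki]. The level-set scheme is in the spirit of [CP], and the truncation estimate in that of [B+].

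## 2. Tools

We write
$$\langle f\rangle_{m,B}=\Big(\frac1{|B|}\int_B|f|^m\Big)^{1/m},\qquad M_mf(x)=\sup_{B\ni x}\langle f\rangle_{m,B},\qquad I_\beta f=|\cdot|^{\beta-n}*f .$$
The mean of $f$ over $B$ is $f_B$, and $\chi=n/(n-2)$. Constants $C$ depend only on $n,s,\Omega,A,\Lambda,\theta,K$ and the exponents in use.

We use two published results.

**(CZ)** [AQ] The operators $L_0=-\operatorname{div}A\nabla$ and $L_0^*$ are isomorphisms $W_0^{1,p}(\Omega)\to W^{-1,p}(\Omega)$ for all $1<p<\infty$.

**(FP)** (Fefferman–Phong inequality; see [SW, Theorem 1].) Let $0<\beta\le1$ and $1<q<q_1<\infty$. If $\langle U\rangle_{q_1,B}\le R^{-\beta}$ for all balls $B$ of radius $R$, then $\|UI_\beta h\|_q\le C\|h\|_q$.

Hypothesis (H1) implies
$$\langle V\rangle_{\sigma,B}\le C_\sigma/R\qquad(1\le\sigma<s).\tag{2.1}$$
Let $W=M_\sigma V$ and $\sigma<\sigma_1<s$. On $B$ we have $M_\sigma(V1_{\mathbb R^n\setminus2B})\le C/R$. Applying the maximal theorem to $V1_{2B}$, we obtain $\langle W\rangle_{\sigma_1,B}\le C/R$. Hence (FP) gives
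$$\|W^\beta I_\beta h\|_q\le C\|h\|_q\qquad(0<\beta\le1,\ 1<q<s/\beta).\tag{2.2}$$
Since $V\le W$ and $|\phi|\le CI_1|\nabla\phi|$ almost everywhere,
$$\|V\phi\|_q\le C\|\nabla\phi\|_q\qquad(\phi\in W_0^{1,q}(\Omega),\ 1<q<s).\tag{2.3}$$
Thus $L:W_0^{1,p}\to W^{-1,p}$ is bounded for $s'<p<s$. If $c=0$, it is bounded for $1<p<s$.

## 3. Uniform estimates for bounded coefficients

In this section $D\subset\Omega$ is open and satisfies
$$|B_R(y)\setminus D|\ge a_0|B_R|\qquad(y\notin D,\ R>0).\tag{3.1}$$
The coefficients $b$ and $c\ge0$ are bounded. They satisfy (2.1), and (H2) holds on $H_0^1(D)$ with $\theta<2$. Constants may depend on $a_0$, but not otherwise on $D$, and not on $\|V\|_\infty$.

Both $L$ and $L^*$ are isomorphisms $H_0^1(D)\to H^{-1}(D)$, and bounded data give bounded solutions. This follows from [GT, Theorems 8.3 and 8.15] and duality. All solutions in this section belong to $H_0^1(D)\cap L^\infty$ and are extended by zero. Fix $m_0\ge2$ with $\theta<2/m_0'$.

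**Lemma 3.1.** Let $0<|E|<\infty$. If $L^*v=g$ with $|g|\le1_E$, and $Lu=f$ with $f$ bounded, then
$$\|v\|_\infty\le C|E|^{2/n},\qquad \int_E|u|\le C|E|^{2/n}\|f\|_1 .$$

*Proof.* The two assertions are equivalent, because $\int ug=\int fv$.

First let $(L^*+K)v=g$. For $m\ge m_0$, test with $|v|^{m-2}v$ and set $\phi=|v|^{m/2}$. This gives
$$\frac{4(m-1)}{m^2}\|\nabla\phi\|_2^2-\frac2m\int\phi\, b\cdot\nabla\phi+K\|\phi\|_2^2\le\int_E|v|^{m-1}.$$
By (H2) and Sobolev's inequality, $\|v\|_{m\chi}^m\le Cm\int_E|v|^{m-1}$, with $C$ independent of $m$.

Put $y_k=|E|^{-2/n-1/k}\|v\|_k$. Hölder's inequality gives
$$y_{m\chi}^m\le Cm\,y_k^{m-1}\qquad(k\ge m).$$
Taking $m=m_0$ and $k=m_0\chi$ bounds $y_{m_0\chi}$. Taking $k=m$ gives $\max(1,y_{m\chi})\le(Cm)^{1/m}\max(1,y_m)$. Iteration yields $\|v\|_\infty\le C|E|^{2/n}$.

Now let $Lu=f$ with $\|f\|_1\le1$. Since $(L+K)u=f+Ku$, duality gives
$$\int_E|u|\le C|E|^{2/n}(1+K\|u\|_1).\tag{3.2}$$
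Testing $Lu=f$ with $u/(1+|u|)$ gives
$$\|\nabla\log(1+|u|)\|_2\le C(1+\|b\|_{L^2(D)})\le C.$$
Hence $E_k=\{|u|>k\}$ has measure at most $C/\log^2(1+k)$. By (3.2),
$$\|u\|_1\le k|\Omega|+C|E_k|^{2/n}(1+K\|u\|_1).$$
A sufficiently large fixed $k$ gives $\|u\|_1\le C$. Substituting this in (3.2) proves the lemma. ∎

We will use the following absorption step twice. Suppose that $w,\zeta\ge0$, $\zeta w\in H_0^1(D)$, $J\ge0$, $\theta<\vartheta\le2$, and
$$\vartheta\int\zeta^2|\nabla w|^2\le\int\zeta^2w\,b\cdot\nabla w+C\int\zeta|\nabla\zeta|\big(w|\nabla w|+|b|w^2\big)+J.\tag{3.3}$$
Then
$$\|\nabla(\zeta w)\|_2^2\le C\int(|\nabla\zeta|^2+\zeta^2)w^2+CJ,\tag{3.4}$$
where $C$ also depends on a lower bound for $\vartheta-\theta$.

To see this, let $X=\|\nabla(\zeta w)\|_2$ and $Y=\|w\nabla\zeta\|_2$. The left side of (3.3) is at least $\vartheta X^2-4XY$. By (H2) and (2.3), the right side is at most $\theta X^2+K\|\zeta w\|_2^2+C(X+Y)Y+J$. Young's inequality gives (3.4).

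The next lemma is where the threshold $\theta_*$ arises.

**Lemma 3.2.** Let $s'<p<s$ and $\theta<\theta_*(p)$. Let $Lu=f$ with $f$ bounded, and let $B$ be any ball of radius $R\le\operatorname{diam}\Omega$. Then
$$\langle Vu\rangle_{p,B}+\langle\nabla u\rangle_{\min(p,2),B}\le\frac{CN}R,\qquad N=\langle u\rangle_{1,2B}+R^2\|f\|_{L^\infty(2B)} .$$

*Proof.* We first show that if $r>1$ and $\theta r<2$, then $w=|u|^{r/2}$ satisfies
$$\langle u\rangle_{r\chi,B}\le CN,\qquad \langle\nabla w\rangle_{2,B}+\langle Vw\rangle_{2,B}\le CN^{r/2}/R .\tag{3.5}$$

Test with $\zeta^2\psi(u)$, where $\psi(0)=0$ and $\psi'(t)=(|t|+\epsilon)^{r-2}$. Set
$$y=(|u|+\epsilon)^{r/2},\qquad w_\epsilon=y-\epsilon^{r/2},\qquad e_\epsilon=\epsilon^{r/2}-\epsilon(|u|+\epsilon)^{r/2-1}.$$
Then $u\psi'(u)\nabla u=\frac2r(w_\epsilon+e_\epsilon)\nabla w_\epsilon$, and $e_\epsilon\to0$ uniformly as $\epsilon\to0$. Dropping the term $cu\psi(u)\ge0$, we get
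$$\frac2r\int\zeta^2|\nabla w_\epsilon|^2\le\int\zeta^2(w_\epsilon+e_\epsilon)\,b\cdot\nabla w_\epsilon+C\int\zeta|\nabla\zeta|\big(y|\nabla w_\epsilon|+|b|y^2\big)+C\int\zeta^2|f|y^{2-2/r}.$$
Since $b$ and $u$ are bounded, the choice $\zeta=1$ on $D$ shows that $w_\epsilon$ is bounded in $H_0^1(D)$. The functions $|\nabla w_\epsilon|$ are monotone in $\epsilon$, so $w_\epsilon\to w$ in $H_0^1(D)$. In the limit we obtain (3.3), and hence (3.4), with $\vartheta=2/r$ and $J=C\int\zeta^2|f||u|^{r-1}$.

Let $F=R^2\|f\|_{L^\infty(2B)}$. On $2B$ we have $|f||u|^{r-1}\le R^{-2}(|u|^r+F^r)$. Sobolev's inequality therefore gives
$$\langle u\rangle_{r\chi,t_1B}\le C(t_2-t_1)^{-2/r}\big(\langle u\rangle_{r,t_2B}+F\big)\qquad(1\le t_1<t_2\le2).$$
Interpolate $L^r$ between $L^1$ and $L^{r\chi}$, apply Young's inequality, and use the standard iteration lemma [G, Lemma 6.1]. This yields $\langle u\rangle_{r\chi,\frac32B}\le CN$. Another application of (3.4), together with (2.3), proves (3.5).

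*Case $p\le2$.* Take $r=p(n-2)/(n-p)\in(1,2]$, so that $\theta r<2$. We have
$$|\nabla u|+V|u|\le C(|\nabla w|+Vw)|u|^{1-r/2},\qquad \frac1p=\frac12+\frac{1-r/2}{r\chi}.$$
The assertion follows from Hölder's inequality and (3.5).

*Case $p>2$.* Here $\theta<1$, so (3.5) with $r=2$ bounds the gradient. Choose $\sigma\in(p,s)$ so close to $s$ that $r=p(\sigma-2)/(\sigma-p)>2$ satisfies $\theta r<2$. Then
$$V|u|=(Vw)^{2/r}V^{1-2/r},\qquad \frac1p=\frac1r+\frac{1-2/r}{\sigma}.$$
Hölder's inequality, (3.5) and (2.1) give $\langle Vu\rangle_{p,B}\le CN/R$. ∎

The next lemma is needed only for the range $p\le s'$.

**Lemma 3.3.** There is $\alpha_0\in(0,1)$, with the same dependence as $C$, such that the following holds. If $c=0$, $R\le\operatorname{diam}\Omega$, and $L^*v=0$ in $D\cap B_R(x)$, then
$$\operatorname{osc}_{B_t(x)}v\le C(t/R)^{\alpha_0}\|v\|_\infty\qquad(0<t\le R).$$

*Proof.* It suffices to prove $\operatorname{osc}_{B/2}v\le\eta\operatorname{osc}_{6B}v$, with a fixed $\eta<1$, whenever $6B\subset B_R(x)$. We may assume that $v$ is not constant on $6B$. Let $k$ be the midpoint of $\inf_{6B}v$ and $\sup_{6B}v$.

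- If $2B\subset D$, put $B'=B$, and choose the sign of $v$ so that $v\le k$ on at least half of $B'$.
- Otherwise, put $B'=3B$, and choose the sign so that $k\ge0$. Then $(v-k)_+\in H_0^1(D)$, and by (3.1) it vanishes on a fixed proportion of $B'$.

On $6B$ define
$$y=\frac{(v-k)_+}{\sup_{6B}v-k}\in[0,1],\qquad w=\log\frac{1+\epsilon}{1+\epsilon-y}.$$
In both cases the test functions below belong to $H_0^1(D)$ for $0\le\zeta\in C_c^\infty(2B')$.

Testing with $\zeta^2(e^w-1)$ gives
$$\int\zeta^2|\nabla w|^2\le C\int(|\nabla\zeta|^2+\zeta^2|b|^2).$$
Since $w$ vanishes on a fixed proportion of $B'$, Poincaré's inequality and (2.1) give $\langle w\rangle_{2,B'}\le C$.

For $m\ge m_0$, test with $\zeta^2w^{m-1}e^w$ and discard a nonnegative term on the left:
$$(m-1)\int\zeta^2w^{m-2}|\nabla w|^2\le\int\zeta^2w^{m-1}b\cdot\nabla w+C\int\zeta|\nabla\zeta|w^{m-1}|\nabla w| .$$
After multiplication by $m/2$, this is (3.3) for $w^{m/2}$ with $\vartheta=2/m'$ and $J=0$. So (3.4) holds for $w^{m/2}$, uniformly in $m\ge m_0$.

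Moser's iteration, followed by the usual lowering of the initial exponent, gives $\sup_{B'/2}w\le C\langle w\rangle_{2,B'}\le C$. Letting $\epsilon\to0$ yields $y\le1-e^{-C}$ on $B/2$, which is the required decay. ∎

## 4. A pointwise bound for the dual problem

We return to coefficients satisfying (H1) and (H2). Fix $p_0\in(s',s)$ with $\theta<\theta_*(p_0)$, and put $q_0=p_0'$.

**Proposition 4.1.** Let $x\in\Omega$, $t>0$, and $|f|\le|B_t|^{-1}1_{B_t(x)}$. Put
$$R_j=2^jt,\qquad B^j=B_{R_j}(x),\qquad S_0=B^0,\qquad S_j=B^j\setminus B^{j-1}\quad(j\ge1).$$
There is $u\in W_0^{1,p_0}(\Omega)$ with $Lu=f$ in $\Omega$ such that
$$\|Vu\|_{L^{p_0}(S_j)}\le C\,2^{-j\alpha}R_j^{1-n+n/p_0}\qquad(j\ge0)\tag{4.1}$$
holds with $\alpha=0$. If $c=0$ and $\int_{\mathbb R^n}f=0$, it holds with $\alpha=\alpha_0$.

*Proof.* We may assume $t\le t_0:=\operatorname{diam}\Omega$. Indeed, for $t>t_0$ only $S_0$ meets $\Omega$, and we can apply the case $t=t_0$, $\alpha=0$ to $(t/t_0)^nf1_\Omega$. We then need only consider $R_j\le2t_0$.

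*Step 1: bounded coefficients.* In the setting of Section 3, let $u\in H_0^1(D)$ solve $Lu=f$. Set $E_j=B^{j+1}$ for $j=0,1$, and $E_j=B^{j+1}\setminus B^{j-2}$ for $j\ge2$. We claim that
$$\int_{E_j}|u|\le C2^{-j\alpha}R_j^2.\tag{4.2}$$
If $\alpha=0$ or $j\le1$, this is Lemma 3.1. Otherwise solve $L^*v=1_{E_j}\operatorname{sgn}u$. Since $f$ has mean zero, Lemmas 3.3 and 3.1 give
$$\int_{E_j}|u|=\int fv\le\operatorname{osc}_{B^0}v\le C2^{-j\alpha_0}\|v\|_\infty\le C2^{-j\alpha_0}R_j^2 .$$

Cover $S_j$ by at most $C(n)$ balls of radius $R_j/16$ centred in $S_j$. Their doubles lie in $E_j$, and $f=0$ on $E_j$ for $j\ge2$. On each of these balls, Lemma 3.2 applies with $N\le C2^{-j\alpha}R_j^{2-n}$. This proves (4.1). It also bounds $\|\nabla u\|_{\min(p_0,2)}$ by a constant depending on $t$.

*Step 2: approximation.* Let
$$D_i=\{y:\operatorname{dist}(y,\mathbb R^n\setminus\Omega)>1/i\},\qquad b^{(i)}=b*\eta_i,\qquad c^{(i)}=\min(c,i),$$
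where $\eta_i\ge0$ is a mollifier supported in $B_{1/i}(0)$. Minkowski's inequality gives (2.1) uniformly in $i$. Averaging (H2) over translates of $\phi$ gives (H2) for $b^{(i)}$ on $H_0^1(D_i)$, with the same $\theta$ and $K$.

Condition (3.1) also holds uniformly. If $y\notin D_i$, choose $y'\notin\Omega$ with $|y-y'|\le1/i$. For $R\le2/i$, the set $B_R(y)\cap B_{1/i}(y')$ misses $D_i$ and contains a ball of radius $R/2$. For $R>2/i$, use $B_{R/2}(y')\subset B_R(y)$ and (3.1) for $\Omega$.

Let $u_i\in H_0^1(D_i)$ be the corresponding solutions. Along a subsequence, $u_i\to u$ weakly in $W_0^{1,\min(p_0,2)}(\Omega)$ and almost everywhere, and $b^{(i)}\to b$ almost everywhere. Fatou's lemma gives (4.1).

The sequences $b^{(i)}u_i$ and $\sqrt{c^{(i)}}\,u_i$ are bounded in $L^{p_0}$, so they converge weakly to $bu$ and $\sqrt c\,u$. Also $\sqrt{c^{(i)}}\to\sqrt c$ in $L^{q_0}$, because $q_0<s$. Hence $Lu=f$ in distributions.

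Finally, $Vu\in L^{p_0}$ and (2.3) show that $L_0u=f-\operatorname{div}(ub)-cu$ belongs to $W^{-1,p_0}$. By (CZ), $u\in W_0^{1,p_0}$. ∎

**Corollary 4.2.** Let $z\in W_0^{1,q_0}(\Omega)$ satisfy $L^*z=g$, where $|g|\le VH$ and $0\le H\in L^{q_0}(\Omega)$. For $x\in\Omega$, $t>0$ and $B=B_t(x)$,
$$\langle z\rangle_{1,B}\le C\,I_1(M_{q_0}H)(x).\tag{4.3}$$
If $c=0$, then also
$$\langle z-z_B\rangle_{1,B}\le C\,t^{\alpha_0}I_{1-\alpha_0}(M_{q_0}H)(x).\tag{4.4}$$

*Proof.* Take $f$ and $u$ as in Proposition 4.1. By (2.3), $\int zf=\langle Lu,z\rangle=\int gu$. Hölder's inequality on each $S_j$ gives
$$\Big|\int zf\Big|\le Ct^\alpha\sum_{j\ge0}R_j^{1-\alpha}\langle H\rangle_{q_0,B^j}\le Ct^\alpha\sum_{j\ge0}R_j^{1-\alpha-n}\int_{B^j}M_{q_0}H\le Ct^\alpha I_{1-\alpha}(M_{q_0}H)(x).$$
For (4.3), take $f=|B|^{-1}1_B\operatorname{sgn}z$. For (4.4), take $f=\frac12|B|^{-1}1_B(e-e_B)$, where $e=\operatorname{sgn}(z-z_B)$. ∎

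## 5. From oscillation bounds to gradient bounds

The following lemma uses no sign or smallness condition on the coefficients. It replaces the integration by parts that requires hypotheses on $\operatorname{div}b$ in [KPT].

**Lemma 5.1.** Let $s'<q<\infty$, $q'<\sigma<s$, $W=M_\sigma V$, and $0\le\alpha<1$. Let $z\in W_0^{1,q}(\Omega)$ satisfy
$$L_0^*z=h,\qquad |h|\le V(|\nabla z|+G),\qquad 0\le G\in L^q(\Omega).$$
Suppose that a measurable function $P\ge0$ satisfies $\langle z-z_B\rangle_{1,B}\le t^\alpha P(x)$ for all $B=B_t(x)$ with $x\in\Omega$ and $t>0$. Then
$$\|\nabla z\|_q\le C\big(\|G\|_q+\|W^{1-\alpha}P\|_{L^q(\Omega)}\big).$$

*Proof.* Choose $\sigma'<m<q<k$ with $1/m-1/k<1/n$. Define $\ell\in(1,n)$ by $1/\ell=1/\sigma+1/m$. On $\Omega$ put $Y=M_mG+W^{1-\alpha}P$.

For $\lambda>0$, the set $O_\lambda=\{M_m\nabla z>\lambda\}$ is open and bounded. By Vitali's lemma, it is covered by balls $B_i$, each with radius equal to the distance from its centre to $\mathbb R^n\setminus O_\lambda$, such that $\sum|B_i|\le5^n|O_\lambda|$.

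Let $B$ be one of these balls and $R$ its radius. We claim that, for $N\ge1$ and $0<\epsilon<1$,
$$|\{x\in B\cap\Omega:|\nabla z|>N\lambda,\ Y\le\epsilon^3\lambda\}|\le C(N^{-k}+\epsilon)|B|,\tag{5.1}$$
with $C$ independent of $N$ and $\epsilon$.

We may assume that $Y(x_0)\le\epsilon^3\lambda$ for some $x_0\in B\cap\Omega$. Since $2B$ meets the complement of $O_\lambda$,
$$\langle\nabla z\rangle_{m,2B}\le\lambda,\qquad\langle\nabla z\rangle_{m,3B}\le\lambda,\qquad \langle h\rangle_{\ell,2B}\le2\lambda\langle V\rangle_{\sigma,2B}\le C\lambda/R.\tag{5.2}$$

Set $a=z_{2B}$ if $2B\subset\Omega$, and $a=0$ otherwise. In the second case, $z$ vanishes on a fixed proportion of $3B$. In both cases, the Sobolev–Poincaré inequality and the oscillation hypothesis on $B_{4R}(x_0)\supset3B$ give
$$\langle z-a\rangle_{k,2B}\le CR\lambda,\qquad \langle z-a\rangle_{1,2B}\le CR^\alpha P(x_0).\tag{5.3}$$
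Fix $\zeta\in C_c^\infty(2B)$ with $0\le\zeta\le1$, $\zeta=1$ on $B$, and $|\nabla\zeta|\le C/R$. Then $\zeta(z-a)\in W_0^{1,q}(\Omega)$.

*Case 1: $R\langle V\rangle_{\sigma,2B}\le\epsilon$.* By (CZ), $\zeta(z-a)=z_1+z_2$, where $z_1,z_2$ have zero boundary values and
$$L_0^*z_1=\zeta h,\qquad L_0^*z_2=-A^T\nabla z\cdot\nabla\zeta-\operatorname{div}\big((z-a)A^T\nabla\zeta\big).$$
We have $L^\ell\subset W^{-1,\ell^*}$ and $L^{nk/(n+k)}\subset W^{-1,k}$, where $1<nk/(n+k)<m$. Thus (CZ), (5.2) and (5.3) give
$$\|\nabla z_1\|_{\ell^*}\le C\epsilon\lambda R^{n/\ell^*},\qquad \|\nabla z_2\|_k\le C\lambda R^{n/k}.$$
Chebyshev's inequality proves (5.1).

*Case 2: $R\langle V\rangle_{\sigma,2B}>\epsilon$.* Now $W(x_0)>\epsilon/R$, so
$$R^\alpha P(x_0)\le R\epsilon^{\alpha-1}Y(x_0)\le\epsilon^2R\lambda.\tag{5.4}$$
Let $T_\tau$ denote truncation at $\pm\tau$. Testing $L_0^*z=h$ with $\zeta T_\tau(z-a)$ and using (5.2) gives
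$$\int_{B\cap\{|z-a|<\tau\}}|\nabla z|^2\le C\tau\int_{2B}\big(|h|+R^{-1}|\nabla z|\big)\le\frac{C\tau\lambda}{R}|B|.\tag{5.5}$$
To justify this test for every $q$, approximate $h$ in $L^\ell(\Omega)$ by bounded functions. The corresponding $H_0^1$ solutions satisfy the first inequality in (5.5), and by (CZ) they converge to $z$ in $W_0^{1,\ell^*}$. Fatou's lemma along a subsequence gives the inequality for $z$.

Take $\tau=\epsilon R\lambda$. By (5.3)–(5.5),
$$|B\cap\{|\nabla z|>\lambda\}|\le\frac1\tau\int_B|z-a|+\frac{C\tau}{R\lambda}|B|\le C\epsilon|B|.$$
This proves (5.1) in the second case.

Up to a null set, $\{|\nabla z|>N\lambda\}\subset O_\lambda\cap\Omega$. Summing (5.1) over the balls gives
$$|\{|\nabla z|>N\lambda\}|\le C(N^{-k}+\epsilon)|O_\lambda|+|\{x\in\Omega:Y>\epsilon^3\lambda\}|.$$
Multiply by $q\lambda^{q-1}$, integrate, and use the maximal theorem:
$$\|\nabla z\|_q^q\le CN^q(N^{-k}+\epsilon)\|\nabla z\|_q^q+(N\epsilon^{-3})^q\|Y\|_{L^q(\Omega)}^q .$$
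Since $k>q$, we can choose first $N$ large and then $\epsilon$ small to absorb the first term. Finally, $\|M_mG\|_q\le C\|G\|_q$. ∎

## 6. Proof of Theorem B(a) and (b)

Let $q=p'$. We prove the a priori estimate
$$\|\nabla v\|_q\le C\|L^*v\|_{W^{-1,q}}\qquad(v\in W_0^{1,q}(\Omega)).\tag{6.1}$$
For $0\le\tau\le1$, the pair $(\tau b,\tau c)$ satisfies the hypotheses with the same constants. Therefore (6.1), (CZ) and the method of continuity give $p$-invertibility.

**Part (a).** Choose $p_0\in(p,s)$ with $\theta<\theta_*(p_0)$, so that $q_0=p_0'<q$. Let $v_1\in W_0^{1,q}$ solve $L_0^*v_1=L^*v$, and put
$$z=v-v_1,\qquad H=|\nabla v_1|+\sqrt c\,|v_1| .$$
By (CZ) and (2.3), $\|H\|_q\le C\|L^*v\|_{W^{-1,q}}$. Moreover,
$$L^*z=b\cdot\nabla v_1-cv_1,\qquad |L^*z|\le VH,\qquad |L_0^*z|\le V\big(|\nabla z|+\sqrt c\,|z|+H\big).$$

Let $P=CI_1(M_{q_0}H)$ with $C$ large. By (4.3), $|z|\le P$ almost everywhere, and Lemma 5.1 applies with $\alpha=0$ and $G=\sqrt c\,|z|+H\le WP+H$. Since $q_0<q<s$, (2.2) and the maximal theorem give
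$$\|\nabla z\|_q\le C\big(\|H\|_q+\|WI_1(M_{q_0}H)\|_q\big)\le C\|H\|_q .$$
This proves (6.1).

**Part (b).** Choose $p_0\in(s',s)$ with $\theta<\theta_*(p_0)$, and let $s\le q<s/(1-\alpha_0)$.

Suppose first that $c=0$. Repeat the preceding argument using (4.4), with
$$\alpha=\alpha_0,\qquad G=H=|\nabla v_1|,\qquad P=CI_{1-\alpha_0}(M_{q_0}H).$$
Inequality (2.2) with $\beta=1-\alpha_0$ gives $\|W^{1-\alpha_0}P\|_q\le C\|H\|_q$. Hence (6.1) holds.

Now let $0\le c\in L^\mu$. Since $s\le n$, we may restrict $q$ to be so close to $s$ that $nq/(n+q)<\mu$. Define $e$ by
$$\frac1e=\frac1q+\frac1n-\frac1\mu>\max\Big(0,\frac1q-\frac1n\Big).$$
The embedding $W_0^{1,q}\subset L^e$ is compact. Thus, for every $\eta>0$,
$$\|cv\|_{W^{-1,q}}\le C\|c\|_\mu\|v\|_e\le\eta\|\nabla v\|_q+C_\eta\|v\|_1,$$
where $C_\eta$ depends on $c$ only through an upper bound for $\|c\|_\mu$. In particular, $L^*:W_0^{1,q}\to W^{-1,q}$ is bounded.

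Part (a) at the exponent $p_0$ gives $\|v\|_1\le C\|L^*v\|_{W^{-1,q_0}}\le C\|L^*v\|_{W^{-1,q}}$. Apply the case $c=0$ to $L^*-c$ and take $\eta$ small. This proves (6.1). ∎

## 7. Proof of Theorem A(a)–(c)

Hypothesis (H1) holds with $s=n$. We show that (H2) holds for every $\theta>2\kappa/(n-2)$.

For $x_0\in\Omega$, the symmetric decreasing rearrangement of $|b_2|1_{B_\rho(x_0)}$ is at most $\kappa/|x|$. Let $\phi\in C_c^\infty(B_\rho(x_0))$, and let $\phi^\star$ be its rearrangement. The Hardy–Littlewood, Hardy and Pólya–Szegő inequalities give
$$\|b_2\phi\|_2\le\kappa\big\|\phi^\star/|x|\big\|_2\le\frac{2\kappa}{n-2}\|\nabla\phi\|_2 .$$

Choose finitely many smooth functions $\eta_i$, each supported in such a ball, with $\sum\eta_i^2=1$ on $\overline\Omega$. For $\phi\in C_c^\infty(\Omega)$,
$$\sum_i\|\nabla(\eta_i\phi)\|_2^2=\|\nabla\phi\|_2^2+\sum_i\|\phi\nabla\eta_i\|_2^2 .$$
Consequently,
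$$\|b_2\phi\|_2\le\frac{2\kappa}{n-2}\|\nabla\phi\|_2+C\|\phi\|_2 .$$

Splitting $b_3$ into a bounded part and a part small in $L^n$ gives $\|b_3\phi\|_2\le\eta\|\nabla\phi\|_2+C_\eta\|\phi\|_2$ for every $\eta>0$. Also,
$$\int\phi\, b_1\cdot\nabla\phi=-\tfrac12\langle\operatorname{div}b_1,\phi^2\rangle\le0.$$
These three bounds prove (H2).

For $s=n$ we have $\theta_*(p)=\frac2{n-2}\big(\frac np-1\big)$. Theorem B therefore gives (a) and the first assertion of (c).

We turn to the second-order statements. For $p'=q^*$ we have $n/p-1=n/q'$. Under the hypotheses for $L^*$ in (b) or (c), the map $g\mapsto\nabla v$, where $L^*v=g$, is therefore bounded from $L^{\tilde q}$ to $L^{\tilde q^*}$ for all $\tilde q$ near $q$. These maps are consistent, by uniqueness.

The Marcinkiewicz theorem for Lorentz spaces [BL, Theorem 5.3.2] now gives
$$\|\nabla v\|_{L^{q^*,q}}\le C\|g\|_q .$$
If $q<n/2$, it likewise gives $\|v\|_{L^{q^{**},q}}\le C\|g\|_q$. By Hölder's inequality in Lorentz spaces,
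$$\|b\cdot\nabla v\|_q+\|cv\|_q\le C\|g\|_q .$$
In case (c), we take $q<\min(\mu,n)$ and bound $cv$ using $c\in L^\mu$ and the embeddings $W_0^{1,n}\subset L^e$, $e<\infty$.

The $W^{2,q}$ theory for the Laplacian [GT, Theorem 9.15] then gives $v\in X_q$. The same Hölder estimates and the Sobolev–Lorentz embeddings show that $L^*:X_q\to L^q$ is bounded. It is injective because $X_q\subset W_0^{1,q^*}$.

For $L$, take $p=q^*$, so that $n/p-1=n/q-2$. The same argument applies to
$$Lu=-\Delta u+b\cdot\nabla u+(c+\operatorname{div}b)u.\qquad∎$$

## 8. Sharpness

Throughout this section, $A=I$ and $c=0$.

### Proof of Theorem B(c)

Put $d=n$ if $p\le2$, and $d=s$ if $p>2$. Let $\gamma=\theta_*(p)/2\in(0,1]$, so that
$$\gamma(d-2)+1=d/p.\tag{8.1}$$

Let $\Sigma\subset\Omega$ be a compact Ahlfors regular set of dimension $n-d$, with its natural measure $\nu$. Take a point if $d=n$, and a self-similar Cantor set otherwise. Write $\delta_\Sigma=\operatorname{dist}(\cdot,\Sigma)$. Ahlfors regularity gives
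$$|B_R(y)\cap\{\delta_\Sigma<t\}|\le Ct^dR^{n-d}\quad\text{for all }y,R,t,\qquad |\{\delta_\Sigma<t\}|\asymp t^d\quad\text{for small }t.$$
Thus $1/\delta_\Sigma$ satisfies (H1) with exponent $d$, and hence with exponent $s$. Moreover, $\delta_\Sigma^{-e}$ is integrable near $\Sigma$ exactly when $e<d$.

Define
$$\Phi(x)=\int|x-y|^{2-n}\,d\nu(y),\qquad b=\gamma\,\frac{\nabla\Phi}{\Phi}.$$
Summing over dyadic annuli, and using $d>2$, gives $\Phi\asymp\delta_\Sigma^{2-d}$ on $\Omega$. Also $|\nabla\Phi|\le C\Phi/\delta_\Sigma$. So $b$ satisfies (H1).

Since $\Phi$ is positive and superharmonic,
$$\int\phi^2\frac{|\nabla\Phi|^2}{\Phi^2}\le4\int|\nabla\phi|^2 .$$
For smooth $\Phi$, this follows by testing $-\Delta\Phi\ge0$ with $\phi^2/\Phi$. The general case follows by mollification and Fatou's lemma. Hence (H2) holds with $\theta=2\gamma=\theta_*(p)$ and $K=0$.

Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\Sigma$. For $0<a<\gamma$, put $u_a=\zeta\Phi^a$. We have $\Phi\in W^{1,1}(\Omega)$ and $\inf_\Omega\Phi>0$, so the chain rule and (8.1) give $u_a\in W_0^{1,p}$. By (2.3), applied to $1/\delta_\Sigma$, and by (8.1),
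$$\|\nabla u_a\|_p\ge C^{-1}\|u_a/\delta_\Sigma\|_p\to\infty\qquad\text{as }a\uparrow\gamma .$$
On the other hand,
$$\nabla u_a-u_ab=\Big(1-\frac\gamma a\Big)\nabla u_a+\frac\gamma a\,\Phi^a\nabla\zeta ,$$
and the last term stays bounded as $a\uparrow\gamma$. Therefore $\|Lu_a\|_{W^{-1,p}}/\|\nabla u_a\|_p\to0$, and $L$ is not $p$-invertible. ∎

### Proof of Theorem A(d)

Assume $0\in\Omega$, and let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near $0$. The radial drift $b=b_2=-\kappa x/|x|^2$ of [Mo] has $\|b_2\|_{n,\infty,(\rho)}=\kappa\omega_n^{1/n}$ for every $\rho$.

*First-order threshold.* For $n'\le p<n$ and $\kappa=n/p-1$, this drift is the preceding example with $s=n$. So $L$ is not $p$-invertible.

*Second-order thresholds.* We compute
$$L|x|^a=-(a+\kappa)(a+n-2)|x|^{a-2},\qquad L^*\frac{|x|^a-1}{a}=-(a+n-2-\kappa)|x|^{a-2}.$$
Let $a\downarrow2-n/q$, and multiply each of the two functions by $\zeta$. Their $W^{2,q}$ norms are bounded below by a fixed multiple of $N_a=\||x|^{a-2}\|_{L^q(\Omega)}$, which tends to infinity. Their images have $L^q$ norm $o(N_a)$ when $\kappa=n/q-2$ and $\kappa=n/q'$, respectively. The example for $L^*$ includes $q=n/2$, $\kappa=n-2$.

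*The range $1<p<n'$.* Put $a=1-n/p'\in(0,1)$. Choose $\lambda>0$ with $a(a+n-2+\lambda)=n-1$, and let $b=b_1=\lambda x/|x|^2$. Then $\operatorname{div}b\ge0$.

The function $v=\zeta|x|^{a-1}x_1$ belongs to $H_0^1\setminus W^{1,p'}$. It satisfies $L^*v=0$ near the origin, so $L^*v\in C_c^\infty(\Omega)$. By uniqueness in $H_0^1$, this datum has no solution in $W_0^{1,p'}$.

*The range $p\ge n$.* For $b=b_1=x/|x|^2$, we have $L\zeta=\Delta\log|x|$ near the origin. Since $\log|x|\notin W^{1,n}_{\rm loc}$, interior regularity for the Laplacian shows that $L\zeta\notin W^{-1,p}$. ∎
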